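\documentclass[12pt]{amsproc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper,left=27mm,right=27mm,top=27mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
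\newcommand{\pow}{\mathscr P}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\MAsl}{\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})}
\newcommand{\U}{\mathrm U}
\newcommand{\M}{\mathrm M}
\newcommand{\UHS}{\mathrm U^{\mathrm{HS}}}
\newcommand{\MHS}{\mathrm M^{\mathrm{HS}}_\infty}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tail}{tail}

\title[Homomorphisms of tracial reduced products]{Trace-norm rigidity for all homomorphisms between reduced products of unitary groups and matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, under the Open Coloring Axiom alone, all homomorphisms between tracial reduced products of unitary groups of growing dimension, and all $*$-homomorphisms between the corresponding reduced products of matrix algebras. After a negligible change of dimensions, each of them lifts to a sequence of continuous finite-dimensional representations, and we determine exactly which sequences occur. De Bondt and Thom, using in addition a fragment of Martin's axiom, had treated isomorphisms and, up to an undetermined summand, center-preserving $*$-homomorphisms. We show that this summand is zero. We also remove Martin's axiom from the metric lifting theorem of De Bondt and Vignati.
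\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rigidity theory of tracial reduced products of matrices was begun by De Bondt and Thom in~\cite{DT}, following their work on symmetric groups~\cite{DTsym}. Equip $\M_k(\bbC)$ with the \emph{trace norm}
\[
\|x\|_2=\tau(x^*x)^{1/2},\qquad \tau=\frac1k\tr .
\]
Given positive integers $k_n\to\infty$, let $\MHS[(k_n)_n]$ be the algebra of operator-norm bounded sequences in $\prod_n\M_{k_n}(\bbC)$ modulo those with $\|x_n\|_2\to0$. Its unitary group is the metric reduced product $\UHS[(k_n)_n]$ of the groups $\U(k_n)$. The main theorem of that paper, \cite[Theorem~4.5]{DT}, assumes Todor\v{c}evi\'c's Open Coloring Axiom $\OCA$ and the fragment $\MAsl$ of Martin's axiom. It states that every isomorphism between two such groups comes from an almost permutation of $\bbN$, an asymptotically negligible change of dimensions, and automorphisms of the factors. Under the same axioms, \cite[Theorem~5.9]{DT} splits a unital $*$-homomorphism that maps the center into the center as the sum of a coordinatewise map and a remainder with nonmeagre central kernel. The remainder is not described further.

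We prove rigidity for arbitrary homomorphisms, with no remainder and from $\OCA$ alone. Theorem~\ref{thm:groups} shows that every homomorphism of abstract groups
\[
\varphi\colon\UHS[(k_n)_n]\longrightarrow\UHS[(l_i)_i]
\]
is induced by continuous representations $\rho_i\colon\prod_n\U(k_n)\to\U(m_i)$ with $m_i/l_i\to1$. Two conditions characterize the sequences that occur. The finite set of coordinates on which $\rho_i$ depends moves off to infinity. Moreover, outside an arbitrarily small fraction of its dimension, $\rho_i$ is a sum of constituents of tensor products of boundedly many of the representations $u\mapsto u_n$ and $u\mapsto\overline{u_n}$. Theorem~\ref{thm:epi} reads off the surjective homomorphisms from this list. It contains \cite[Theorem~4.5]{DT}, now without Martin's axiom.

For the algebras, Theorem~\ref{thm:algebras} shows that every $*$-homomorphism, unital or not, has the form
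\[
[x_n]_n\longmapsto\Bigl[w_i\Bigl(\,\bigoplus_{n\in F_i}x_n^{\oplus r_{i,n}}\oplus0\Bigr)w_i^*\Bigr]_i
\]
after the same change of dimensions, where the $w_i$ are unitaries and the $F_i$ are finite sets with $\min F_i\to\infty$. In particular the remainder in \cite[Theorem~5.9]{DT} is zero. Theorems~\ref{thm:groups} and~\ref{thm:algebras} fail if $k_n\not\to\infty$, and they fail under the continuum hypothesis (Remark~\ref{rem:sharp}).

A summand with nonmeagre kernel is a familiar feature of lifting theorems for homomorphisms; see \cite{FarahAQ,DFV,Biba} for Boolean algebras and \cite{VY} for the analogue in corona algebras. For $\pow(\bbN)/\Fin$ it cannot be avoided, since every nonprincipal ultrafilter provides one. Our conclusion is closer to Vaccaro's theorem that $\OCA$ makes all endomorphisms of the Calkin algebra trivial~\cite{Vaccaro}. The work since~\cite{DT} that we know of concerns isomorphisms and elementary equivalence: see \cite{AT2,AG} for matrix ultraproducts and \cite{DTsofic} for ultraproducts and reduced products of symmetric groups.

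The set-theoretic part of the proof uses little about unitary groups, so we state it for general metric groups.

\begin{notation}\label{not:main}
All metrics are denoted by $d$ and are bounded by $2$. For metric spaces $M_n$, the reduced product $\prod_nM_n/\Fin$ is the quotient of $\prod_nM_n$ by the relation $d(a_n,b_n)\to0$. The class of $a=(a_n)_n$ is written $[a]$ or $[a_n]_n$. For $S\subseteq\bbN$, the relation $[a]=_S[b]$ means that $d(a_n,b_n)\to0$ along $S$; it holds vacuously if $S$ is finite.

A map $\varphi\colon\prod_nM_n/\Fin\to\prod_iN_i/\Fin$ is \emph{local} if there are nonempty finite sets $F_i\subseteq\bbN$ with $\min F_i\to\infty$ and Borel maps $h_i\colon\prod_{n\in F_i}M_n\to N_i$ such that
\[
\varphi([a])=[h_i(a\rs F_i)]_i\qquad\text{for all }a\in\prod_nM_n .
\]
\end{notation}

Let $(G_n)_n$ be a sequence of groups with bi-invariant metrics. We consider the following condition, which holds for $G_n=\U(k_n)$ by Lemma~\ref{lem:NG}.
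\begin{enumerate}
\item[(NG)] \textbf{Normal generation by a $3$-cycle.} There are integers $q_n\ge3$ with $q_n\to\infty$ and homomorphisms $\iota_n\colon\Sym(q_n)\to G_n$ such that, with $\gamma_n=\iota_n((1\,2\,3))$, the normal closure of $[\gamma_n]_n$ is all of $\prod_nG_n/\Fin$.
\end{enumerate}

\begin{theorem}\label{thm:local}
Assume $\OCA$. Let $(G_n)_n$ and $(H_i)_i$ be sequences of separable bi-invariant metric groups, and suppose that $(G_n)_n$ satisfies \textup{(NG)}. Then every group homomorphism $\prod_nG_n/\Fin\to\prod_iH_i/\Fin$ is local.
\end{theorem}

The proof follows the scheme of \cite[Lemma~1.2]{DT}, in which coordinate recognition is followed by a lifting theorem, but both steps need new arguments. The lifting theorem of De Bondt and Vignati~\cite{DV} assumes $\MAsl$. So does its discrete predecessor in~\cite{DFV}, where De Bondt, Farah and Vignati ask for a proof from $\OCA$ alone. Theorem~\ref{thm:lifting} provides one.

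Coordinate recognition is obtained in~\cite{DT} by a definability argument, which is not available for homomorphisms. We derive it from $\OCA$ instead. The classical coloring argument~\cite{Vel} runs over an almost disjoint family of sets of coordinates, and so gives information only on a nonmeagre ideal. We place the almost disjoint family \emph{inside} the groups $G_n$, so that each of its members occupies all coordinates. This controls the homomorphism on one copy of $(\bbZ/3)^\bbN/\Fin$, and (NG) spreads the control to the whole group.

The paper is arranged so that the $\mathsf{ZFC}$ results come first. Section~\ref{sec:stability} records the stability statement we need, and Section~\ref{sec:reps} contains the representation theory. The lifting theorem is proved in Section~\ref{sec:lifting} and Theorem~\ref{thm:local} in Section~\ref{sec:recognition}. Sections~\ref{sec:groups} and~\ref{sec:algebras} give the classification for unitary groups and for matrix algebras.

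\section{Stability of measurable almost representations}\label{sec:stability}

Unless a Hilbert space is specified, a \emph{representation} of a compact group is a continuous homomorphism into some $\U(m)$. We write $\|\cdot\|_{\HS}$ for the unnormalized Hilbert--Schmidt norm.

The next proposition is the compact-group form of the theorems of Gowers and Hatami~\cite{GH} and De Chiffre, Ozawa and Thom~\cite{dCOT}; see also \cite[Theorem~2.5]{DT}. It is not new. We include a proof because we need it for Borel maps.

\begin{proposition}\label{prop:GH}
Let $K$ be a compact metrizable group and $f\colon K\to\U(l)$ a Borel map with $\|f(gh)-f(g)f(h)\|_2\le\varepsilon$ for all $g,h\in K$. Then there are $m$ with $l\le m\le(1+16\varepsilon^2)l$ and a representation $\rho\colon K\to\U(m)$ such that
\[
\|\rho(g)-f(g)\oplus I_{m-l}\|_2\le19\varepsilon\qquad(g\in K).
\]
\end{proposition}

\begin{proof}
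Put $s=\varepsilon\sqrt l$. Let $R$ be the unitary action of $K$ on $L^2(K,\bbC^l)\oplus\bbC^l$ that is right translation on the first summand and trivial on the second. The formula $(V\xi)(h)=f(h)\xi$ defines an isometry $V$ of $\bbC^l$ into the first summand, and $\|R_gV-Vf(g)\|_{\HS}\le s$. So $P=VV^*$ satisfies $\|R_gPR_g^*-P\|_{\HS}\le2s$. The positive operator $T=\int R_gPR_g^*\,dg$ commutes with $R$, and $\|T-P\|_{\HS}\le2s$.

Let $Q$ be the spectral projection of $T$ for $(1/2,\infty)$. Among projections $E$ of finite rank, $Q$ minimizes $\|T-E\|_{\HS}^2=\tr(T^2)+\tr(E(1-2T))$. Hence $\|P-Q\|_{\HS}\le4s$, and $|\rank Q-l|\le\|P-Q\|_{\HS}^2\le16s^2$. Adding a subspace of the second summand to the range of $Q$, we obtain an invariant subspace $L$ of dimension $m=\max(l,\rank Q)$.

Write $QV=W|QV|$ with an isometry $W\colon\bbC^l\to L$. Then
\[
\|W-QV\|_{\HS}^2\le\tr(1-|QV|^2)=\|V-QV\|_{\HS}^2\le16s^2 .
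\]
Thus $\|W-V\|_{\HS}\le8s$ and $\|R_gW-Wf(g)\|_{\HS}\le17s$. Identify $L$ with $\bbC^m$ so that $W$ becomes the standard inclusion, and let $\rho$ be the restriction of $R$ to $L$. Then
$\|\rho(g)-f(g)\oplus I_{m-l}\|_{\HS}^2\le289s^2+4(m-l)\le(19s)^2$.
\end{proof}

\section{Equicontinuous and almost surjective representations}\label{sec:reps}

In this section we fix a sequence $k_n\to\infty$ and put $K=\prod_n\U(k_n)$. Our aim is to decide which sequences of representations of $K$ pass to the reduced product, and which of those give surjections.

We use standard highest weight theory, as in~\cite{FH}. The irreducible representations $\pi_\lambda$ of $\U(k)$ are indexed by the nonincreasing $\lambda\in\bbZ^k$. The weights of $\pi_\lambda$ form a permutation-invariant multiset in the convex hull of the permutations of $\lambda$. Put
\[
|\lambda|=\sum_a|\lambda_a|,\qquad s(\lambda)=\sum_a\lambda_a,\qquad c(\lambda)=\sum_a\lambda_a^2+\sum_{a<b}(\lambda_a-\lambda_b),
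\]
and let $\chi_\lambda=\tau\circ\pi_\lambda$ be the normalized character. The complexified derivative of $\pi_\lambda$ satisfies
\begin{equation}\label{eq:casimir}
d\pi_\lambda(I_k)=s(\lambda)\cdot1,\qquad\sum_jd\pi_\lambda(X_j)^2=c(\lambda)\cdot1,
\end{equation}
where $(X_j)_j$ is any basis of the Hermitian matrices that is orthonormal for $\tr(XY)$.

An irreducible representation of $K$ has the form $\pi=\bigotimes_n\pi_{\lambda^n}$, where the set $\supp\pi=\{n:\lambda^n\ne0\}$ is finite. Its \emph{degree} is $\deg\pi=\sum_n|\lambda^n|$. This is the least number of factors $u\mapsto u_n$ and $u\mapsto\overline{u_n}$ whose tensor product contains $\pi$. For any representation $\rho$ of $K$, let $\tail_D(\rho)$ be the fraction of $\dim\rho$ taken up by irreducible summands of degree greater than $D$.

\begin{definition}\label{def:admissible}
A sequence of representations $\rho_i\colon K\to\U(m_i)$ is \emph{admissible} if
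\begin{enumerate}
\item[(A1)] there are nonempty finite sets $F_i\subseteq\bbN$ with $\min F_i\to\infty$ such that $\rho_i(u)$ depends only on $u\rs F_i$, and
\item[(A2)] $\lim_{D\to\infty}\limsup_i\tail_D(\rho_i)=0$.
\end{enumerate}
\end{definition}

Two lemmas compare the degree with the modulus of continuity.

\begin{lemma}\label{lem:lipschitz}
If $\pi$ is an irreducible representation of $K$ and $\supp\pi\subseteq F\ne\emptyset$, then
\[
\|\pi(u)-\pi(v)\|_2\le\deg\pi\cdot\sup_{n\in F}\|u_n-v_n\|_2\qquad(u,v\in K).
\]
\end{lemma}

\begin{proof}
We may take $v=1$. Since $\|A\otimes B-1\|_2\le\|A-1\|_2+\|B-1\|_2$ for unitaries $A,B$, it suffices to show that $\|\pi_\lambda(u)-1\|_2\le|\lambda|\,\|u-1\|_2$ for $u=\mathrm{diag}(z_1,\dots,z_k)$. For a weight $w$ of $\pi_\lambda$ and $\sigma\in\Sym(k)$ we have
\[
\Bigl|\prod_az_{\sigma(a)}^{w_a}-1\Bigr|\le\sum_a|w_a|\,|z_{\sigma(a)}-1| .
\]
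By Minkowski's inequality, the mean square of the left side over $\sigma$ is at most $|w|^2\|u-1\|_2^2\le|\lambda|^2\|u-1\|_2^2$. Now average over the weights.
\end{proof}

\begin{lemma}\label{lem:heat}
Let $0<\delta\le1$ and $D=2^{16}\delta^{-4}$. For every representation $\rho$ of $K$ there is $u\in K$ with $\sup_n\|u_n-1\|_2\le\delta$ and $\|\rho(u)-1\|_2^2\ge\tail_D(\rho)$.
\end{lemma}

\begin{proof}
We first work in a single group $\U(k)$. By~\eqref{eq:casimir}, the numbers $\kappa(\lambda)=c(\lambda)/k+s(\lambda)^2$ are the eigenvalues of the Laplacian of a bi-invariant Riemannian metric. Its heat kernel at time $t=2^{-14}\delta^4$ is a probability measure $\nu$ with $\int\chi_\lambda\,d\nu=e^{-t\kappa(\lambda)}$. We have
\[
\frac{c(\lambda)}k\ge\frac1{2k}\sum_{a,b}|\lambda_a-\lambda_b|\ge\frac12\sum_a\Bigl|\lambda_a-\frac{s(\lambda)}k\Bigr|\ge\frac{|\lambda|-|s(\lambda)|}2 .
\]
As $s(\lambda)$ is an integer, it follows that $\kappa(\lambda)\ge|\lambda|/2$. If $|\lambda|\le2$, then $c(\lambda)\le2k+2$ and hence $\kappa(\lambda)\le8$.

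A product of normalized characters is a convex combination of normalized characters. Therefore
\[
\|u-1\|_2^4=\bigl(2-\tau(u)-\overline{\tau(u)}\bigr)^2=\sum_{|\lambda|\le2}b_\lambda\chi_\lambda(u)\qquad\text{with }\sum_\lambda|b_\lambda|\le16 .
\]
This function vanishes to fourth order at $1$, so $\sum b_\lambda=\sum b_\lambda\kappa(\lambda)=0$. Consequently
\[
\int\|u-1\|_2^4\,d\nu=\sum_\lambda b_\lambda\bigl(e^{-t\kappa(\lambda)}-1+t\kappa(\lambda)\bigr)\le512t^2,
\]
and the set $\{u:\|u-1\|_2>\delta\}$ has measure at most $512t^2/\delta^4=t/32$. Move the mass of this set to the identity and call the resulting measure $\mu_k$.

Put $y=\max(1/2,e^{-t|\lambda|/4})$. If $\lambda\ne0$, then $y(1-y)\ge\frac12(1-e^{-t/4})\ge t/16$, so
\[
\Bigl|\int\chi_\lambda\,d\mu_k\Bigr|\le e^{-t|\lambda|/2}+\frac t{16}\le y^2+y(1-y)=y .
\]
Let $\mu$ be the product of the measures $\mu_{k_n}$. Multiplying these bounds gives $|\int\tau\circ\pi\,d\mu|\le\max(1/2,e^{-t\deg\pi/4})$ for each irreducible representation $\pi$ of $K$. If $\deg\pi>D=4/t$, this maximum is $1/2$, and so $\int\|\pi(u)-1\|_2^2\,d\mu\ge1$. Hence $\int\|\rho(u)-1\|_2^2\,d\mu\ge\tail_D(\rho)$, and some $u$ in the support of $\mu$ is as required.
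\end{proof}

\begin{proposition}\label{prop:descend}
Let the representations $\rho_i\colon K\to\U(m_i)$ satisfy \textup{(A1)}. The formula $[u]\mapsto[\rho_i(u)]_i$ gives a well-defined homomorphism $\UHS[(k_n)_n]\to\UHS[(m_i)_i]$ if and only if \textup{(A2)} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lipschitz},
$\|\rho_i(u)-1\|_2^2\le D^2\max_{n\in F_i}\|u_n-1\|_2^2+4\tail_D(\rho_i)$
for every $D$. So under (A2), $[u]=1$ implies $[\rho_i(u)]_i=1$.

If (A2) fails, there is $\eta>0$ such that for each $D$ infinitely many $i$ satisfy $\tail_D(\rho_i)\ge\eta$. By Lemma~\ref{lem:heat} we can choose $i_1<i_2<\cdots$ with pairwise disjoint sets $F_{i_j}$, and $u^j\in K$ with $\sup_n\|u^j_n-1\|_2\le1/j$ and $\|\rho_{i_j}(u^j)-1\|_2^2\ge\eta$. Let $u$ agree with $u^j$ on $F_{i_j}$ for every $j$ and be $1$ elsewhere. Then $[u]=1$ but $[\rho_i(u)]_i\ne1$.
\end{proof}

A map into a metric space is \emph{$\delta$-surjective} if every point is within distance $\delta$ of its image. The next result is an analogue of \cite[Theorem~3.2]{DT} for representations involving many factors. As there, we reduce to an irreducible representation and compare covering numbers. We use concentration of measure in the following form \cite[Corollary~17]{MM}: there is an absolute constant $c_0>0$ such that a real function on $\U(m)$ that is $L$-Lipschitz for $\|\cdot\|_{\HS}$ exceeds its mean by at least $t$ with Haar probability at most $\exp(-c_0mt^2/L^2)$. Applied to $\operatorname{Re}\tr$, this shows that a closed trace-norm ball of radius $1$ in $\U(m)$ has measure at most $\exp(-c_0m^2/4)$.

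\begin{proposition}\label{prop:surj}
Let $\rho_i\colon K\to\U(m_i)$ be an admissible sequence such that $m_i\to\infty$ and $\rho_i$ is $\delta_i$-surjective, where $\delta_i\to0$. Then for all large $i$ there is $f(i)\in F_i$ such that $\rho_i$ contains $u\mapsto u_{f(i)}$ or $u\mapsto\overline{u_{f(i)}}$, and $k_{f(i)}/m_i\to1$.
\end{proposition}

\begin{proof}
Let $p$ be a projection commuting with $\rho_i$ such that $\tau(p)\le1/2$. Choose a unitary $y$ with $ypy^*\perp p$. Approximating $y$ by a value of $\rho_i$ gives $\sqrt{2\tau(p)}=\|ypy^*-p\|_2\le2\delta_i$. So no invariant subspace has relative dimension strictly between $2\delta_i^2$ and $1-2\delta_i^2$. Adding up the irreducible summands one at a time, we find a summand $\pi_i$ of dimension $d_i\ge(1-4\delta_i^2)m_i$.

By (A2) there is an integer $D$ with $\deg\pi_i\le D$ for all large $i$. Also, for large $i$, the representation $\pi_i$ is nontrivial and is $1/2$-surjective as a map into $\U(d_i)$. Let $k=k_{f(i)}$ be the largest of the numbers $k_n$ with $n\in\supp\pi_i$. By comparison of Euclidean volumes, each of the at most $D$ groups $\U(k_n)$ with $n\in\supp\pi_i$ has a $1/(2D)$-net with at most $(1+4D)^{2k^2}$ points. By Lemma~\ref{lem:lipschitz}, $\U(d_i)$ is therefore covered by at most $(1+4D)^{2Dk^2}$ closed balls of radius $1$. It follows that $d_i\le Ck$, with $C$ depending only on $D$.

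Suppose that $k'\ge D+2$ and that $\lambda\in\bbZ^{k'}$ is a highest weight with $1\le|\lambda|\le D$. Then $\dim\pi_\lambda\ge k'$, and $\dim\pi_\lambda\ge\binom{k'}2$ if $|\lambda|\ge2$. Indeed, if $\lambda$ has $r$ nonzero entries, then it has at least $\binom{k'}r$ distinct permutations; and if $r=1$, then $\pi_\lambda$ is the $|\lambda|$-th symmetric power of the standard representation or of its conjugate. Thus, for large $i$, $\deg\pi_i\ge2$ would give
\[
d_i\ge k\cdot\tfrac12\bigl(\min_{n\in F_i}k_n-1\bigr)>Ck .
\]
So $\deg\pi_i=1$ for all large $i$, which is the assertion.
\end{proof}

The last lemma will single out the representations that come from $*$-homomorphisms. Fix projections $p_n\in\M_{k_n}(\bbC)$ of rank $\lfloor k_n/2\rfloor$. For $z\in\bbT$ put
\begin{equation}\label{eq:uz}
u(z)=(zp_n+1-p_n)_n\in K .
\end{equation}
For a representation $\rho$ of $K$, let $A_\rho$ be the self-adjoint matrix with integer eigenvalues such that $\rho(u(z))=z^{A_\rho}$.

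\begin{lemma}\label{lem:variance}
For every integer $D\ge1$ there is $N$ with the following property. Let $\pi$ be an irreducible representation of $K$ with $1\le\deg\pi\le D$ and $k_n\ge N$ for all $n\in\supp\pi$. Unless $\pi$ is equivalent to some $u\mapsto u_n$, at least a fraction $1/(8D(D+1))$ of the eigenvalues of $A_\pi$ lie outside $\{0,1\}$.
\end{lemma}

\begin{proof}
If $\pi(u)=\overline{u_n}$ and $k_n\ge2$, then at least a third of the eigenvalues equal $-1$. So assume that $\deg\pi\ge2$.

Consider one tensor factor $\pi_\lambda$, on $\U(k)$ with $k=k_n$. For traceless Hermitian $X$ we have $\tau(d\pi_\lambda(X))=0$, and the conjugation-invariant quadratic form $\tau(d\pi_\lambda(X)^2)$ is a multiple of $\tr(X^2)$. Summing over an orthonormal basis and using~\eqref{eq:casimir}, we find
\[
\tau(d\pi_\lambda(X)^2)=\frac{c(\lambda)-s(\lambda)^2/k}{k^2-1}\,\tr(X^2).
\]
The positive entries of $\lambda$ are among the first $D$ and the negative ones among the last $D$. Hence $c(\lambda)=\sum_a\lambda_a(\lambda_a+k+1-2a)=k|\lambda|+O(D^2)$. Taking $X=p_n-\tau(p_n)$, we see that the eigenvalue distribution of $d\pi_\lambda(p_n)$ has variance $|\lambda|/4+O(D^2/k)$.

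Variances add over tensor factors. So $A=A_\pi$ has variance at least $3/8$ if $N$ is large, and then
\[
\tau(A^2-A)\ge\tfrac38+\tau(A)^2-\tau(A)\ge\tfrac18 .
\]
The eigenvalues of $A$ lie in $[-D,D]$. On this interval $a^2-a$ is at most $D(D+1)$, and it vanishes at $0$ and $1$. The claim follows.
\end{proof}

\section{Metric lifting without Martin's axiom}\label{sec:lifting}

The axiom $\OCA$~\cite{Tod} is the following statement. Let $Y$ be a separable metrizable space and $\cO$ an open set of unordered pairs of distinct points of $Y$. Then either $Y$ has an uncountable subset all of whose pairs are in $\cO$, or $Y$ is a countable union of sets none of which contains a pair from $\cO$. A set all of whose pairs are in $\cO$ is called \emph{$\cO$-homogeneous}. For distinct $x,y\in2^\bbN$ we write $\Delta(x,y)=\min\{j:x(j)\ne y(j)\}$ and $x\wedge y=x\rs\Delta(x,y)$.

\begin{theorem}\label{thm:lifting}
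Assume $\OCA$. Let $M_n$ and $N_n$ be nonempty separable metric spaces, and let $\varphi\colon\prod_nM_n/\Fin\to\prod_nN_n/\Fin$ be a map such that
\[
a=_Sb\ \Longrightarrow\ \varphi(a)=_S\varphi(b)
\]
for all $a,b$ and all $S\subseteq\bbN$. Then there are Borel maps $h_n\colon M_n\to N_n$ such that $\varphi([a])=[h_n(a_n)]_n$ for all $a\in\prod_nM_n$.
\end{theorem}

Under $\OCA$, every automorphism of $\pow(\bbN)/\Fin$ is induced by an almost permutation \cite[Theorem~1]{DFV}. After reindexing, Theorem~\ref{thm:lifting} therefore shows that the main theorem of~\cite{DV} and its discrete case \cite[Theorem~7]{DFV} follow from $\OCA$ alone.

The tools in the proof are known. The coloring in Lemma~\ref{lem:bounded} is an instance of the one by which the principle $\OCA^\#$ is derived from $\OCA$ in~\cite{DFV}, following Moore~\cite{Moore}. The maximality argument in Lemma~\ref{lem:epslift} is a form of the uniformization trick of \cite{DFV,Biba}. In \cite{DFV,DV} these tools glue together partial liftings that were first obtained with Martin's axiom. We apply them directly to the points of the product, so that no partial liftings are needed.

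Choose countable dense sets $D_n\subseteq M_n$. Give them the discrete topology and consider the Polish space $X=\prod_nD_n$. Baire category in $X$ always refers to this topology. For $a\in X$ choose a representative $\Phi(a)=(\Phi_n(a))_n$ of $\varphi([a])$. Let $\cT$ be the finer separable metrizable topology on $X$ induced by the embedding $a\mapsto(a,\Phi(a))$. Fix $\varepsilon>0$ and put
\[
\Diff(a,b)=\{n:a_n=b_n\text{ and }d(\Phi_n(a),\Phi_n(b))>\varepsilon\}.
\]
By the hypothesis on $\varphi$, this set is finite. For each $n$, the condition $n\in\Diff(a,b)$ is $\cT$-open in the pair $(a,b)$.

\begin{lemma}\label{lem:bounded}
The space $X$ is a countable union of sets $A$ for which $\sup_{a,b\in A}|\Diff(a,b)|$ is finite.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the countable discrete set of functions $p$ whose domain is a subset of $\bbN$ of size $2^{j+1}$ and which satisfy $p(n)\in D_n$. Put $Y=2^\bbN\times\prod_j\Lambda_j\times(X,\cT)$. Let $\{(x,\lambda,a),(y,\lambda',b)\}\in\cO$ if $x\ne y$ and, for $j=\Delta(x,y)$,
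\[
\lambda_j=\lambda'_j,\qquad a\text{ and }b\text{ extend }\lambda_j,\qquad\operatorname{dom}\lambda_j\subseteq\Diff(a,b).
\]
The set $\cO$ is open.

Suppose that $Z\subseteq Y$ is uncountable and $\cO$-homogeneous. Distinct members of $Z$ have distinct first coordinates. Let $\Sigma$ be the set of all $x\wedge y$, where $x\neq y$ are first coordinates of members of $Z$. If $s\in\Sigma$ has length $j$, then all $(x,\lambda,a)\in Z$ with $x$ extending $s$ have the same $\lambda_j$, which we call $p_s$. Indeed, this is immediate for two members with different values $x(j)$, and two members with the same value can both be compared with a third.

List $\Sigma$ in order of length. A sequence of length $j$ has fewer than $2^{j+1}$ predecessors in the list, so we can choose pairwise distinct numbers $n_s\in\operatorname{dom}p_s$ for $s\in\Sigma$. Take $c\in X$ with $c_{n_s}=p_s(n_s)$ for all $s\in\Sigma$. For each $(x,\lambda,a)\in Z$ there is $m$ such that
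\[
d(\Phi_n(a),\Phi_n(c))\le\varepsilon/2\qquad\text{whenever }n\ge m\text{ and }a_n=c_n .
\]
Infinitely many members of $Z$ share the same $m$. Among them $x\wedge y$ takes infinitely many values, so two of them, $(x,\lambda,a)$ and $(y,\lambda',b)$, satisfy $n:=n_{x\wedge y}\ge m$. Then $a_n=b_n=c_n$ and $n\in\Diff(a,b)$, contradicting the triangle inequality.

By $\OCA$ we have $Y=\bigcup_kY_k$, where no $Y_k$ contains a pair from $\cO$. For $k,j\in\bbN$, $s\in2^j$ and $q\in\prod_{l<j}\Lambda_l$, let $A_{k,s,q}$ consist of those $a\in X$ for which $\{(x,\lambda):(x,\lambda,a)\in Y_k\}$ is dense in the basic open set determined by $s$ and $q$. By the Baire category theorem, these countably many sets cover $X$.

Let $a,b\in A_{k,s,q}$, and suppose that $\Diff(a,b)$ has a subset $F$ of size $2^{j+1}$. Put $p=a\rs F=b\rs F$. By density there are $(x,\lambda,a)$ and $(y,\lambda',b)$ in $Y_k$ such that $x$ extends $s^\frown0$, $y$ extends $s^\frown1$, and $\lambda_j=\lambda'_j=p$. This pair is in $\cO$, a contradiction. So $|\Diff(a,b)|<2^{j+1}$.
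\end{proof}

\begin{lemma}\label{lem:epslift}
There are maps $h_n\colon D_n\to N_n$ such that every $c\in X$ satisfies $d(\Phi_n(c),h_n(c_n))\le2\varepsilon$ for all large $n$.
\end{lemma}

\begin{proof}
One of the sets $A$ in Lemma~\ref{lem:bounded} is nonmeagre. Fix a countable base of $\cT$, and remove from $A$ every basic set that meets $A$ in a meagre set. What remains, which we again call $A$, is nonempty, and all its nonempty relatively $\cT$-open subsets are nonmeagre in $X$.

Choose $a,b\in A$, possibly equal, with $|\Diff(a,b)|$ maximal. They have relatively $\cT$-open neighborhoods $A',B'\subseteq A$ such that $\Diff(a',b')\supseteq\Diff(a,b)$ for all $a'\in A'$ and $b'\in B'$. By maximality, equality holds. Being nonmeagre, $B'$ is dense in some basic open subset of $X$. Hence there is $m$, larger than all elements of $\Diff(a,b)$, such that for all $n\ge m$ and $z\in D_n$ some $b^{n,z}\in B'$ has $n$-th coordinate $z$. Put $h_n(z)=\Phi_n(b^{n,z})$, and define $h_n$ arbitrarily for $n<m$. Then
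\[
d(\Phi_n(a'),h_n(a'_n))\le\varepsilon\qquad(a'\in A',\ n\ge m).
\]

Suppose that $S=\{n\ge m:d(\Phi_n(c),h_n(c_n))>2\varepsilon\}$ is infinite for some $c\in X$. The points that agree with $c$ at infinitely many $n\in S$ form a dense $G_\delta$ set, so there is such a point $a'\in A'$. Every $n\in S$ with $a'_n=c_n$ then lies in the finite set $\Diff(a',c)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
For $r\in\bbN$, let $(h^r_n)_n$ be given by Lemma~\ref{lem:epslift} with $2\varepsilon=2^{-r}$. If $r\le r'$, then
\[
\sup_{z\in D_n}d(h^r_n(z),h^{r'}_n(z))\le2^{1-r}
\]
for all large $n$, since infinitely many counterexamples could be assembled into a single $c\in X$. Let $r(n)\to\infty$ so slowly that this inequality holds at $n$ for all $r\le r'\le r(n)$, and put $h_n=h_n^{r(n)}$. Then $\limsup_nd(\Phi_n(c),h_n(c_n))\le3\cdot2^{-r}$ for every $c\in X$ and every $r$. So $\varphi([c])=[h_n(c_n)]_n$ for $c\in X$. Finally, precompose $h_n$ with a Borel map $M_n\to D_n$ that moves each point by at most $2^{-n}$.
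\end{proof}

\section{Coordinate recognition for homomorphisms}\label{sec:recognition}

\subsection{Setting and statement}

Throughout this section we assume $\OCA$ and fix sequences $(G_n)_n$ and $(H_i)_i$ as in Theorem~\ref{thm:local}, together with the data $q_n,\iota_n,\gamma_n$ from (NG). We write $\cG$ and $\cH$ for the two reduced products and fix a homomorphism $\varphi\colon\cG\to\cH$. For each $a\in\cG$ we choose a representative $\Phi(a)=(\Phi_i(a))_i$ of $\varphi(a)$.

The following takes the place of the condition (CR) in~\cite{DT}.

\begin{proposition}\label{prop:CR}
There are nonempty finite intervals $F_i\subseteq\bbN$ with $\min F_i\to\infty$ such that, with $\theta(S)=\{i:F_i\subseteq S\}$,
\[
a=_Sb\ \Longrightarrow\ \varphi(a)=_{\theta(S)}\varphi(b)\qquad(a,b\in\cG,\ S\subseteq\bbN).
\]
\end{proposition}

Let $W=(\bbZ/3)^\bbN$ and $V=W^\bbN$. We write elements of $V$ as $v=(v^k)_k$ with $v^k=(v^k_n)_n\in W$. These groups and $2^\bbN$ carry their Haar probability measures. For $w\in W$ put $\gamma^w=[\gamma_n^{w_n}]_n\in\cG$. The map $w\mapsto\gamma^w$ is a homomorphism that is trivial on the finitely supported elements. Most of the work goes into finding approximate Borel liftings of $w\mapsto\varphi(\gamma^w)$.

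Choose integers $r_n\ge0$ with $r_n\to\infty$ and $3r_n2^{r_n}\le q_n$. For $j\in\bbN$, we say that points $(x,v)$ and $(y,v')$ of $2^\bbN\times V$ lie in the same \emph{$j$-box} if
\[
x\rs j=y\rs j\qquad\text{and}\qquad v^k_n=v'^{\,k}_n\ \text{ whenever }k<r_n\le j .
\]
The $j$-boxes form a finite clopen partition, which becomes finer as $j$ grows. The value of $x(j)$ divides each $j$-box into two halves of equal measure. We call $(x,v)$ and $(y,v')$ \emph{linked} if $x\ne y$ and they lie in the same $\Delta(x,y)$-box, that is, if they lie in opposite halves of some box.

Our convention for commutators is $[a,b]=a^{-1}b^{-1}ab$. In a bi-invariant metric group, the maps $a\mapsto[a,b]$ and $t\mapsto t^{-1}bt$ are $2$-Lipschitz.

\subsection{Proof of Proposition~\ref{prop:CR}}

The first lemma is algebraic. It allows a whole linked family to be stored in one element $c$, from which each member is recovered by a fixed word.

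\begin{lemma}\label{lem:coding}
There are elements $\widehat v$ \textup($v\in V$\textup), $t_x$ \textup($x\in2^\bbN$\textup), $e_k,g_k$ \textup($k\in\bbN$\textup) and $e$ of $\cG$ with the following properties.
\begin{enumerate}
\item[(i)] If the points of $Z\subseteq2^\bbN\times V$ are pairwise linked, then there is $c\in\cG$ such that $\widehat v=[t_x^{-1}ct_x,e]$ for all $(x,v)\in Z$.
\item[(ii)] $\gamma^{v^k}=g_k^{-1}[\widehat v,e_k]g_k$ for all $v\in V$ and $k\in\bbN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ and put $r=r_n$ and $C=(\bbZ/2)^r\times\{0,\dots,r-1\}$. We regard $\Sym(C\times\bbZ/3)$ as a subgroup of $\Sym(q_n)$. For $f\colon C\to\bbZ/3$, $B\subseteq C$ and $s'\in(\bbZ/2)^r$, define permutations
\begin{gather*}
T_f(s,k,z)=(s,k,z+f(s,k)),\qquad P_{s'}(s,k,z)=(s+s',k,z),\\
R_B(s,k,z)=\begin{cases}(s,k,-z)&\text{if }(s,k)\in B,\\(s,k,z)&\text{otherwise.}\end{cases}
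\end{gather*}
Since $-2=1$ in $\bbZ/3$, we have
\begin{equation}\label{eq:relations}
[T_f,R_B]=T_{f\cdot1_B},\qquad P_{s'}^{-1}T_fP_{s'}=T_{f(\,\cdot\,+s',\,\cdot\,)} .
\end{equation}
The $n$-th coordinates of the required elements are the images under $\iota_n$ of the following permutations:
\begin{itemize}
\item for $\widehat v$, the permutation $T_f$ with $f(0,k)=v^k_n$ and $f(s,k)=0$ for $s\ne0$;
\item for $t_x$, the permutation $P_{x\rs r}$;
\item for $e$, the permutation $R_B$ with $B=\{(0,k):k<r\}$;
\item for $e_k$, the permutation $R_{\{(0,k)\}}$;
\item for $g_k$, a permutation $g\in\Sym(q_n)$ with $g^{-1}T_{1_{\{(0,k)\}}}g=(1\,2\,3)$.
\end{itemize}
The last two make sense if $k<r_n$, which for fixed $k$ excludes only finitely many $n$.

Property (ii) follows from the first identity in~\eqref{eq:relations}. For (i), put $f(x\rs r,k)=v^k_n$ for $(x,v)\in Z$ and $k<r$, and let $f$ be zero elsewhere. This is consistent: if $(x,v)$ and $(y,v')$ are linked and $x\rs r=y\rs r$, then they lie in the same $r_n$-box, so $v^k_n=v'^{\,k}_n$ for $k<r$. Let $c_n=\iota_n(T_f)$. By~\eqref{eq:relations}, $c=[c_n]_n$ is as required.
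\end{proof}

The coloring in the next lemma is modelled on the one that Veli\v{c}kovi\'c used for almost disjoint families of subsets of $\bbN$~\cite{Vel}. The elements $t_x$ play the role of the members of the family.

\begin{lemma}\label{lem:sigmaBorel}
For every $\varepsilon>0$ there are Borel maps $\Psi^k_i\colon V\to H_i$ \textup($k,i\in\bbN$\textup) such that for almost every $v\in V$ there is $k$ with
\begin{equation}\label{eq:good}
\limsup_id\bigl(\Psi^k_i(v),\Phi_i(\gamma^{v^k})\bigr)\le\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/20$. Let $\cO$ be the set of linked pairs $\{(x,v),(y,v')\}$ such that, for some $i$,
\begin{equation}\label{eq:color}
d\bigl(\Phi_i(\widehat v),\Phi_i(\widehat{v'})\bigr)>4\,d\bigl(\Phi_i(t_x),\Phi_i(t_y)\bigr)+\eta .
\end{equation}
This set is open for the separable metrizable topology on $2^\bbN\times V$ induced by the embedding $(x,v)\mapsto(x,v,\Phi(t_x),\Phi(\widehat v))$. We use this topology only to apply $\OCA$.

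Suppose that $Z$ is uncountable and $\cO$-homogeneous, and take $c$ from Lemma~\ref{lem:coding}(i). The maps $\omega_i(t)=[t^{-1}\Phi_i(c)t,\Phi_i(e)]$ are $4$-Lipschitz on $H_i$. Since $\varphi$ is a homomorphism, for each $(x,v)\in Z$ there is $m$ such that
\[
d\bigl(\Phi_i(\widehat v),\omega_i(\Phi_i(t_x))\bigr)\le\eta/2\qquad(i\ge m).
\]
Uncountably many points of $Z$ share the same $m$, and for any two of them \eqref{eq:color} fails at all $i\ge m$. By separability of $\prod_{i<m}H_i$, two of them also satisfy $d(\Phi_i(\widehat v),\Phi_i(\widehat{v'}))\le\eta$ for all $i<m$. That pair is not in $\cO$, a contradiction.

So $\OCA$ gives $2^\bbN\times V=\bigcup_kY_k$, where no $Y_k$ contains a pair from $\cO$. Let $\mathcal B_i$ be a countable cover of $H_i$ by sets of diameter at most $\eta$, and consider the countably many sets
\[
P=P(k,i,B)=\{(x,v)\in Y_k:\Phi_i(t_x)\in B\}\qquad(k,i\in\bbN,\ B\in\mathcal B_i).
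\]
At two linked points of $P$, the values of $(x,v)\mapsto\Phi_i(\widehat v)$ are within $5\eta$ of each other. Call a box $Q$ \emph{$P$-split} if $P$ meets both of its halves. In that case any two points of $P\cap Q$ are linked to each other or to a common third point of $P\cap Q$. Therefore
\begin{equation}\label{eq:osc}
d\bigl(\Phi_i(\widehat v),\Phi_i(\widehat{v'})\bigr)\le10\eta\qquad\text{for all }(x,v),(y,v')\in P\cap Q .
\end{equation}

Let $E_P$ be the set of points of $P$ that lie in no $P$-split box. We claim that $E_P$ is null. Let $U_j$ be the union of the $j$-boxes that meet $E_P$. Such a box is not $P$-split, so $U_{j+1}$ meets only one of its halves. As $U_{j+1}\subseteq U_j$, the measure of $U_j$ is at most $2^{-j}$. Since $E_P\subseteq\bigcap_jU_j$, the claim follows. By Fubini's theorem we can fix $x\in2^\bbN$ such that $(x,v)\notin\bigcup_PE_P$ for almost every $v$.

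Given $k$ and $i$, choose $B\in\mathcal B_i$ containing $\Phi_i(t_x)$ and let $P=P(k,i,B)$. For each $P$-split box $Q$ choose a point $(y_Q,v_Q)\in P\cap Q$. Define $\Theta^k_i(v)=\Phi_i(\widehat{v_Q})$, where $Q$ is the largest $P$-split box containing $(x,v)$, and put $\Theta^k_i(v)=1$ if there is no such box. This map is Borel, as there are only countably many boxes. For almost every $v$, if $k$ is such that $(x,v)\in Y_k$, then \eqref{eq:osc} gives $d(\Theta^k_i(v),\Phi_i(\widehat v))\le10\eta$ for all $i$. By Lemma~\ref{lem:coding}(ii), the maps
\[
\Psi^k_i(v)=\Phi_i(g_k)^{-1}\,[\Theta^k_i(v),\Phi_i(e_k)]\,\Phi_i(g_k)
\]
satisfy~\eqref{eq:good} for these $v$ and $k$.
\end{proof}

Next we pass from countably many Borel maps to one. This is a measure-theoretic version of a standard diagonalization; compare \cite{Vel} and \cite[Lemma~3.12.3]{FarahAQ}.

\begin{lemma}\label{lem:Borel}
For every $\varepsilon>0$ there are Borel maps $\Theta_i\colon W\to H_i$ such that
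\[
\limsup_id(\Theta_i(w),\Phi_i(\gamma^w))\le\varepsilon\qquad\text{for almost every }w\in W .
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $5\varepsilon$ on the right. Take the maps of Lemma~\ref{lem:sigmaBorel}, and call $v$ \emph{$k$-good} if \eqref{eq:good} holds. Once $v^0,\dots,v^k$ are fixed, being $k$-good is a Borel condition on the remaining coordinates. Let $C_0\subseteq V$ be a compact set of positive measure each of whose points is $k$-good for some $k$.

We try to choose recursively $w^k\in W$ and compact sets $C_{k+1}\subseteq W^{[k+1,\infty)}$ of positive measure such that $\{w^k\}\times C_{k+1}\subseteq C_k$ and no point of $\{(w^0,\dots,w^k)\}\times C_{k+1}$ is $k$-good. If this succeeded for all $k$, these decreasing compact subsets of $C_0$ would have a common point, which is $k$-good for no $k$. So the recursion stops at some $k$, with $w^0,\dots,w^{k-1}$ and $C_k$ defined.

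For $w\in W$ let $C(w)=\{b:(w,b)\in C_k\}$, and let $A$ be the set of $w$ for which $C(w)$ has positive measure. By Fubini's theorem, $A$ is a Borel set of positive measure. Write $\psi_i(w,b)=\Psi^k_i(w^0,\dots,w^{k-1},w,b)$, and let $w\in A$. Since the recursion cannot be continued with $w^k=w$, inner regularity shows that $(w^0,\dots,w^{k-1},w,b)$ is $k$-good for almost every $b\in C(w)$. Hence, for all large $i$, the inequality
\[
d(\psi_i(w,b),\Phi_i(\gamma^w))<2\varepsilon
\]
holds on more than half of $C(w)$, in the sense of measure.

Fix a dense sequence in $H_i$. Let $\Theta_i(w)$ be its first term $z$ such that $d(\psi_i(w,b),z)<3\varepsilon$ on more than half of $C(w)$, and let $\Theta_i(w)=1$ if there is no such term. This defines a Borel map on $A$. For $w\in A$ and all large $i$, such a term exists. It is within $5\varepsilon$ of $\Phi_i(\gamma^w)$, because two subsets of $C(w)$ of more than half its measure intersect.

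The finitely supported elements form a countable subgroup $W_0$ of $W$, and $\gamma^w$ is constant on its cosets. By the zero-one law, $A+W_0$ has full measure. For $w\in(A+W_0)\setminus A$ put $\Theta_i(w)=\Theta_i(w+w')$, where $w'$ is the first element in a fixed enumeration of $W_0$ with $w+w'\in A$. Put $\Theta_i=1$ elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CR}]
Fix $\varepsilon>0$, take $\Theta_i$ from Lemma~\ref{lem:Borel}, and define
\[
\ell_i(w)=\int_Wd(\Theta_i(w+z),\Theta_i(z))\,dz\qquad(w\in W).
\]
The function $\ell_i$ is subadditive and vanishes at $0$. It is continuous at $0$, because $\Theta_i$ can be approximated in mean by maps that depend on finitely many coordinates. Since $\varphi$ is a homomorphism and the metrics are invariant, for each $w$ and almost every $z$ we have
\[
\limsup_i\bigl|d(\Theta_i(w+z),\Theta_i(z))-d(\Phi_i(\gamma^w),1)\bigr|\le2\varepsilon .
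\]
Integrating over $z$ and applying Fatou's lemma to these bounded functions, we obtain
\begin{equation}\label{eq:length}
\limsup_i\bigl|\ell_i(w)-d(\Phi_i(\gamma^w),1)\bigr|\le2\varepsilon\qquad\text{for \emph{every} }w\in W .
\end{equation}

By continuity there is $\beta_i^\varepsilon\in\bbN$ such that $\ell_i(w)\le\varepsilon$ whenever $w$ vanishes on $[0,\beta_i^\varepsilon]$. By~\eqref{eq:length}, each finitely supported $w$ satisfies $\ell_i(w)\le3\varepsilon$ for all large $i$. So there are integers $\alpha_i^\varepsilon\ge0$ tending to infinity such that $\ell_i(w)\le3\varepsilon$ whenever $w$ is supported in $[0,\alpha_i^\varepsilon)$. By subadditivity, $\ell_i(w)\le4\varepsilon$ whenever $w$ vanishes on $[\alpha_i^\varepsilon,\beta_i^\varepsilon]$.

Choose $\alpha_i\to\infty$ and $\beta_i\ge\alpha_i$ such that, for each $\varepsilon\in\{1,\frac12,\frac13,\dots\}$, we have $\alpha_i\le\alpha_i^\varepsilon$ and $\beta_i\ge\beta_i^\varepsilon$ for all large $i$. Put $F_i=[\alpha_i,\beta_i]$. Given $S\subseteq\bbN$, let $w\in W$ be the indicator function of $\bbN\setminus S$. It vanishes on $F_i$ for $i\in\theta(S)$. By~\eqref{eq:length}, the upper limit of $d(\Phi_i(\gamma^w),1)$ along $\theta(S)$ is at most $6\varepsilon$ for each of these $\varepsilon$. So $\gamma^w$ belongs to the normal subgroup
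\[
N_S=\{g\in\cG:\varphi(g)=_{\theta(S)}1\}.
\]

Now let $a=_Sb$. By (NG), $a^{-1}b$ is a product of conjugates of $[\gamma_n]_n^{\pm1}$. Apply to this equation the endomorphism of $\cG$ that replaces the coordinates in $S$ by $1$. It fixes $a^{-1}b$ and sends $[\gamma_n]_n$ to $\gamma^w$. Hence $a^{-1}b\in N_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}
Let $(F_i)_i$ be as in Proposition~\ref{prop:CR}. Choose $0=n_0<n_1<\cdots$ such that $\min F_i<n_j$ implies $\max F_i<n_{j+1}$. Put
\[
J_j=[n_j,n_{j+2}),\qquad T_j=\{i:n_j\le\min F_i<n_{j+1}\}.
\]
The sets $T_j$ are finite and partition $\bbN$, and $F_i\subseteq J_j$ for $i\in T_j$. Give $M_j=\prod_{n\in J_j}G_n$ and $N_j=\prod_{i\in T_j}H_i$ the maximum metrics; an empty product is a point.

Let $j$ range over the numbers of one parity. The sets $J_j$ then partition a cofinite subset of $\bbN$, so $\cG$ is identified with $\prod_jM_j/\Fin$. Following $\varphi$ by the restriction to the coordinates in $\bigcup_jT_j$ gives a map into $\prod_jN_j/\Fin$. By Proposition~\ref{prop:CR}, this map satisfies the hypothesis of Theorem~\ref{thm:lifting}. Applying that theorem for both parities, we obtain Borel maps $h_i\colon M_{j(i)}\to H_i$, where $j(i)$ is defined by $i\in T_{j(i)}$, such that $\varphi([a])=[h_i(a\rs J_{j(i)})]_i$ for all $a$. Since $\min J_{j(i)}\to\infty$, the map $\varphi$ is local.
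\end{proof}

\begin{corollary}\label{cor:meagre}
In the situation of Theorem~\ref{thm:local}, let $\varphi\colon\cG\to\cH$ be a nonconstant homomorphism. Then the ideal
\[
\mathcal I_\varphi=\{S\subseteq\bbN:\varphi(a)=1\text{ whenever }a=_{\bbN\setminus S}1\}
\]
is meagre. In particular, for a nonprincipal ultrafilter $\cU$, every homomorphism from the metric ultraproduct $\prod_nG_n/\cU$ to $\cH$ is constant.
\end{corollary}

\begin{proof}
Let $(F_i,h_i)_i$ witness that $\varphi$ is local. There are $a\in\prod_nG_n$, $\eta>0$ and an infinite set $T$ with $d(h_i(a\rs F_i),1)\ge\eta$ for $i\in T$. The sets $S$ that contain $F_i$ for infinitely many $i\in T$ form a dense $G_\delta$ subset of $\pow(\bbN)$. None of them is in $\mathcal I_\varphi$, as witnessed by the sequence that agrees with $a$ on $S$ and is $1$ elsewhere.

The ultraproduct is a quotient of $\cG$. If $\varphi$ factors through it, then $\mathcal I_\varphi$ contains the ideal dual to $\cU$. That ideal is nonmeagre, since it and its image under complementation cover $\pow(\bbN)$.
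\end{proof}

Farah and Shelah~\cite{FS2} gave earlier consistency results, obtained by forcing, that separate ultraproducts from reduced products over $\Fin$.

\section{Homomorphisms between reduced products of unitary groups}\label{sec:groups}

\subsection{Definitions and statements}

If $m_i/l_i\to1$, then padding matrices with zeros, or cutting them down to their upper left corners, defines an isometric $*$-isomorphism $\MHS[(m_i)_i]\to\MHS[(l_i)_i]$. By polar decomposition, every unitary in these algebras has a representing sequence of unitaries. So this isomorphism restricts to an isomorphism $\UHS[(m_i)_i]\to\UHS[(l_i)_i]$. Following~\cite{DT}, we denote the image of $x$ by $x\updownarrow\MHS[(l_i)_i]$, respectively $x\updownarrow\UHS[(l_i)_i]$.

\begin{definition}\label{def:trivial}
A map $\varphi\colon\UHS[(k_n)_n]\to\UHS[(l_i)_i]$ is \emph{trivial} if there is an admissible sequence of representations $\rho_i\colon\prod_n\U(k_n)\to\U(m_i)$ with $m_i/l_i\to1$ such that
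\[
\varphi([u])=[\rho_i(u)]_i\updownarrow\UHS[(l_i)_i]\qquad\text{for all }u\in\prod_n\U(k_n).
\]
\end{definition}

We can now state the main theorem.

\begin{theorem}\label{thm:groups}
Assume $\OCA$. Let $k_n\to\infty$, and let $(l_i)_i$ be any sequence of positive integers. A map $\UHS[(k_n)_n]\to\UHS[(l_i)_i]$ is a group homomorphism if and only if it is trivial.
\end{theorem}

For isomorphisms, Definition~\ref{def:trivial} reduces to the notion of triviality in~\cite{DT}. More generally, we have the following.

\begin{theorem}\label{thm:epi}
Assume $\OCA$. Let $k_n\to\infty$ and $l_i\to\infty$, and let $\varphi\colon\UHS[(k_n)_n]\to\UHS[(l_i)_i]$ be a surjective group homomorphism. Then there are a map $f\colon\bbN\to\bbN$, injective on a cofinite set and with $k_{f(i)}/l_i\to1$, and automorphisms $\alpha_i$ of $\U(l_i)$ such that
\[
\varphi([u])=[\alpha_i(v_i)]_i,\qquad\text{where }[v_i]_i=[u_{f(i)}]_i\updownarrow\UHS[(l_i)_i].
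\]
Each $\alpha_i$ is inner, or is an inner automorphism composed with complex conjugation. If $\varphi$ is an isomorphism, then $f$ is an almost permutation, that is, it restricts to a bijection between cofinite sets.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:groups}}

\begin{lemma}\label{lem:NG}
If $k_n\to\infty$, then the sequence $(\U(k_n))_n$ satisfies \textup{(NG)}.
\end{lemma}

\begin{proof}
Choose $q_n\ge4$ with $q_n\to\infty$ and $q_n!/k_n\to0$. Let $\iota_n$ be the sum of $\lfloor k_n/q_n!\rfloor$ copies of the regular representation of $\Sym(q_n)$ and a trivial representation of the remaining dimension. Let $N$ be the normal closure of $[\gamma_n]_n$ in $\UHS[(k_n)_n]$.

As $(1\,2)(3\,4)$ is a product of two $3$-cycles, $N$ contains the class of the involutions $\iota_n((1\,2)(3\,4))$, whose normalized traces tend to $0$. Any two involutions $s,s'\in\U(k)$ have conjugates at distance $(2|\tau(s)-\tau(s')|)^{1/2}$. So $N$ contains the class of every sequence of involutions whose normalized traces tend to $0$.

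Let $c_k\in\U(k)$ be the permutation matrix of the shift $a\mapsto a+1$ on $\bbZ/k$. The shift is the product of the involutions $a\mapsto-a$ and $a\mapsto1-a$, each of which has at most two fixed points. Hence $[c_{k_n}]_n\in N$. Every diagonal unitary of determinant $1$ is a commutator $[y,c_k]$ with $y$ a diagonal unitary. Changing one eigenvalue shows that every element of $\U(k)$ is within $2/\sqrt k$ of a conjugate of such a commutator. Thus $N=\UHS[(k_n)_n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Proposition~\ref{prop:descend}, every admissible sequence defines a homomorphism. Conversely, let $\varphi$ be a homomorphism. By Lemma~\ref{lem:NG} and Theorem~\ref{thm:local} it is local, as witnessed by Borel maps $h_i\colon\prod_{n\in F_i}\U(k_n)\to\U(l_i)$. We claim that
\[
\varepsilon_i:=\sup_{u,v}\|h_i(uv)-h_i(u)h_i(v)\|_2\longrightarrow0 .
\]
Otherwise $\varepsilon_i$ is bounded below by a positive constant on an infinite set of indices. Since $\min F_i\to\infty$, we may assume that the corresponding sets $F_i$ are pairwise disjoint. Near-maximizers for these suprema are then restrictions of a single pair $u,v\in\prod_n\U(k_n)$, and $\varphi([uv])\ne\varphi([u])\varphi([v])$. This proves the claim.

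Proposition~\ref{prop:GH} now gives representations $\rho_i\colon\prod_{n\in F_i}\U(k_n)\to\U(m_i)$ with $m_i/l_i\to1$ that are uniformly within $19\varepsilon_i$ of $h_i\oplus I_{m_i-l_i}$. Regarded as representations of $\prod_n\U(k_n)$, they satisfy (A1) and induce $\varphi$. By Proposition~\ref{prop:descend} they satisfy (A2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:epi}}

\begin{proof}
Let $(\rho_i)_i$ be an admissible sequence inducing $\varphi$. Choose $y_i\in\U(m_i)$ at maximal distance $\delta_i$ from the image of $\rho_i$. Since $[y_i]_i\updownarrow\UHS[(l_i)_i]$ is in the image of $\varphi$, we have $\delta_i\to0$. By Proposition~\ref{prop:surj}, for all large $i$,
\[
\rho_i(u)=w_i\bigl(\beta_i(u_{f(i)})\oplus\sigma_i(u)\bigr)w_i^* ,
\]
where $w_i\in\U(m_i)$, the map $\beta_i$ is the identity or entrywise complex conjugation, $f(i)\to\infty$, and $k_{f(i)}/m_i\to1$. Choose $f(i),w_i,\beta_i$ arbitrarily for the remaining $i$. The summands $\sigma_i$ have dimension $o(m_i)$ and disappear in the reduced product. Take $w'_i\in\U(l_i)$ with $[w'_i]_i=[w_i]_i\updownarrow\UHS[(l_i)_i]$. Then $\alpha_i=\Ad(w'_i)\circ\beta_i$ gives the stated formula.

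Suppose that $f$ is injective on no cofinite set. Then there are infinitely many disjoint pairs $i<i'$ with $f(i)=f(i')$. Consider an element of the target that is $1$ at the first index and $-1$ at the second index of each pair. The $\alpha_i$ are isometries fixing $\pm1$. So for a preimage $[u]$, the matrices $u_{f(i)}$ would approach both $1$ and $-1$ along these pairs, which is absurd.

Finally, if the range of $f$ omits an infinite set $S$, then the sequence that is $-1$ on $S$ and $1$ elsewhere defines an element of $\ker\varphi$ different from $1$.
\end{proof}

\section{Homomorphisms between reduced products of matrix algebras}\label{sec:algebras}

The treatment of $*$-homomorphisms in~\cite{DT} finds the coordinates in the center and then applies the stability theorem of Alekseev and Thom~\cite{AT1}. A general $*$-homomorphism need not respect the center, as the map $[x_n]_n\mapsto[x_{2i}\oplus x_{2i+1}]_i$ shows when $k_{2i}=k_{2i+1}$. We therefore go through the unitary group.

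\begin{theorem}\label{thm:algebras}
Assume $\OCA$. Let $k_n\to\infty$, let $(l_i)_i$ be any sequence of positive integers, and let
$\varphi\colon\MHS[(k_n)_n]\to\MHS[(l_i)_i]$
be a $*$-homomorphism, not necessarily unital. Then there are
\begin{itemize}
\item integers $m_i$ with $m_i/l_i\to1$ and unitaries $w_i\in\U(m_i)$,
\item finite sets $F_i$ with $\min F_i\to\infty$ and integers $r_{i,n}\ge0$ with $\sum_{n\in F_i}r_{i,n}k_n\le m_i$,
\end{itemize}
such that the $*$-homomorphisms
\[
\psi_i(x)=w_i\Bigl(\,\bigoplus_{n\in F_i}x_n^{\oplus r_{i,n}}\oplus0\Bigr)w_i^*\in\M_{m_i}(\bbC)
\]
satisfy $\varphi([x])=[\psi_i(x)]_i\updownarrow\MHS[(l_i)_i]$ for all bounded sequences $x=(x_n)_n$. Conversely, all such data define a $*$-homomorphism.
\end{theorem}

\begin{proof}
The converse follows from $\|\psi_i(x)\|_2\le\max_{n\in F_i}\|x_n\|_2$.

Given $\varphi$, the formula $\varphi_{\U}(u)=\varphi(u)+1-\varphi(1)$ defines a homomorphism of the unitary groups. By Theorem~\ref{thm:groups} it is induced by an admissible sequence $\rho_i\colon\prod_n\U(k_n)\to\U(m_i)$. Call an irreducible summand of $\rho_i$ \emph{exceptional} if it has positive degree and is not equivalent to any $u\mapsto u_n$. We claim that the exceptional summands have total dimension $o(m_i)$.

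Let $p=[p_n]_n$ and $u(z)$ be as in~\eqref{eq:uz}, and put $A_i=A_{\rho_i}$. The unitary
\[
y=\varphi_{\U}([u(z)])=z\varphi(p)+1-\varphi(p)
\]
satisfies $(y-1)(y-z)=0$. Hence $\|(z^{A_i}-1)(z^{A_i}-z)\|_2^2\to0$ for each $z\in\bbT$. For an integer $a$, the mean of $|(z^a-1)(z^a-z)|^2$ over $z\in\bbT$ is $0$ if $a\in\{0,1\}$ and is $4$ otherwise. By dominated convergence, the fraction of eigenvalues of $A_i$ outside $\{0,1\}$ tends to $0$. As $\min_{n\in F_i}k_n\to\infty$, Lemma~\ref{lem:variance} shows that for each $D$ the exceptional summands of degree at most $D$ have total dimension $o(m_i)$. Together with (A2), this proves the claim.

Let $r_{i,n}$ be the multiplicity of $u\mapsto u_n$ in $\rho_i$. Choose $w_i$ so that, for unitary $u$, the matrix $\psi_i(u)$ agrees with $\rho_i(u)$ on these summands and is zero on all others. Then $\rho_i(u)-\rho_i(-u)$ and $2\psi_i(u)$ agree outside the exceptional summands. Since $2\varphi([u])=\varphi_{\U}([u])-\varphi_{\U}([-u])$, the asserted formula holds for sequences of unitaries. These span the algebra of bounded sequences.
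\end{proof}

\begin{corollary}\label{cor:algebras}
Assume $\OCA$, let $k_n\to\infty$ and $l_i\to\infty$, and let $\varphi\colon\MHS[(k_n)_n]\to\MHS[(l_i)_i]$ be a $*$-homomorphism. For $S\subseteq\bbN$ put $e_S=[1_S(n)I_{k_n}]_n$.
\begin{enumerate}
\item If $\{S\subseteq\bbN:\varphi(e_S)=0\}$ is nonmeagre, then $\varphi=0$.
\item If $\varphi$ is an isomorphism, then there are an almost permutation $f$ with $k_{f(i)}/l_i\to1$ and $w\in\UHS[(l_i)_i]$ such that
$\varphi([x])=w\bigl([x_{f(i)}]_i\updownarrow\MHS[(l_i)_i]\bigr)w^*$ for all $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\varphi(e_S)=0$ and $u$ is a unitary with $u=_{\bbN\setminus S}1$, then $\varphi_{\U}(u)-1=\varphi(e_S(u-1))=0$. So $\varphi_{\U}$ is constant by Corollary~\ref{cor:meagre}. Evaluating at $-1$ gives $\varphi(1)=0$.

(2) Apply Theorem~\ref{thm:epi} to $\varphi_{\U}$. Since $\varphi$ fixes the scalar $\sqrt{-1}$, complex conjugation occurs in only finitely many of the $\alpha_i$. So the formula holds for unitaries, and hence for all $x$.
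\end{proof}

Part (1) shows that the summand with nonmeagre central kernel in \cite[Theorem~5.9]{DT} vanishes. Part (2) is the conclusion of \cite[Theorem~5.1]{DT}, obtained without Martin's axiom.

\begin{remark}\label{rem:sharp}
Neither of the two hypotheses of Theorems~\ref{thm:groups} and~\ref{thm:algebras} can simply be dropped.

If $k_n\not\to\infty$, then $k_n$ has a constant value $k$ on a member of some nonprincipal ultrafilter $\cU$. The formula $[x]\mapsto[(\lim_{n\to\cU}x_n)^{\oplus(i+1)}]_i$ then defines a unital $*$-homomorphism. Its restriction to the unitary group is nonconstant and factors through the ultraproduct. By the proof of Corollary~\ref{cor:meagre}, it is not local.

Some assumption beyond $\mathsf{ZFC}$ is needed as well. Reduced products of metric structures over $\Fin$ are countably saturated~\cite{FS1}. Under the continuum hypothesis, $\MHS[(k_n)_n]$, with the trace norm on its operator-norm balls, is therefore a saturated structure of density character $\aleph_1$, and it has $2^{\aleph_1}$ automorphisms; see \cite[Chapter~16]{FarahBook}. They have distinct restrictions to the unitary group, whereas there are only $2^{\aleph_0}$ local maps.
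\end{remark}

\end{document}
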